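\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=.85in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\oN}{\overline{\mathcal N}}
\newcommand{\ainf}{\infty_{\mathcal A}}
\newcommand{\BC}{\mathbf{BC}^*_\omega}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\sB}{\mathscr B}
\newcommand{\sP}{\mathscr P}
\newcommand{\sR}{\mathscr R}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\NN}{\mathbb N}
\newcommand{\tr}{\tilde r}
\newcommand{\vir}{\mathrm{vir}}
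\newcommand{\red}{\mathrm{red}}
\newcommand{\dia}{\diamondsuit}
\newcommand{\ple}{\preccurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The product formula for punctured R-maps via sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the product formula of
Chen--Janda--Ruan, which computes the canonical and reduced virtual cycles of
punctured R-maps with disconnected domains from the connected ones.
The original proof orders the connected components one at a time, and compares
two reduced obstruction theories at every step. We make a single comparison.
The disconnected theory differs from the product theory by a vector bundle whose
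Chern roots are read off by sorting the maximal degeneracies of the components.
The push-forward of its Euler class is then a dimension count.
The required geometry of the base stacks comes from one observation:
subtracting the minimal degeneracy turns a punctured map into an ordinary log map.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Chen, Janda and Ruan \cite{CJR} introduced \emph{punctured R-maps} to describe
the boundary of the logarithmic gauged linear sigma model. Their moduli carry a
\emph{canonical} virtual cycle and, in the presence of a superpotential, a
\emph{reduced} one. Localization produces punctured R-maps with disconnected
domains, in which the degeneracies of different components are compared with
each other. The moduli of such maps is therefore not a product. The same
difficulty is familiar for rubber maps \cite{MP}.

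The headline formula of \cite{CJR} is a \emph{product formula} that nevertheless
reduces both theories to connected domains. The goal of this paper is a simpler
proof of this formula in its full generality. The other formulas of \cite{CJR},
on changing roots and on removing markings, are not treated here.

\subsection{The product formula}

\subsubsection{The setup}

Fix a target $\infty\to\BC$ as in \cite[\S2.5]{CJR}, for which the strict
morphism $\infty\to\BC\times\ainf$ is smooth. Fix discrete data
$(g_i,\beta_i,\varsigma_i)$ for $i\in[m]=\{1,\dots,m\}$, and let $\sR_i$ be the
corresponding stacks of stable punctured R-maps with connected domains.

Each irreducible component of a domain curve has a \emph{degeneracy}, which is an
element of the characteristic monoid of the base. We consider two
configurations of degeneracies.

\smallskip\noindent
$\bullet$ $\sR_i^\dia$ parameterizes the maps in $\sR_i$ whose degeneracies have
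a minimum $a_i$ and a maximum $b_i$.

\noindent
$\bullet$ $\sR^\uparrow$ parameterizes the maps in $\prod_i\sR_i$ whose
degeneracies, taken over all $m$ connected components, are totally ordered.
Their minimum and maximum are denoted by $a$ and $b$.

\smallskip\noindent
In \cite{CJR}, the sections $a$ and $b$ are called $e_{\min}$ and $e_{\max}$.
We have a tautological morphism and tautological classes
\[
F\colon\sR^\uparrow\to\prod_{i\in[m]}\sR_i^\dia,\qquad
\psi_{\min}=-c_1(\cO(a)),\qquad \psi_{\min,i}=-c_1(\cO(a_i)).
\]

\subsubsection{The statement}

\begin{theorem}[{Chen--Janda--Ruan \cite[\S1.4, \S4.5]{CJR}}]\label{thm:main}
As formal series in $t^{-1}$, we have
\begin{equation}\label{eq:can}
F_*\left(\frac{[\sR^\uparrow]^\vir}{-t-\psi_{\min}}\right)
=\prod_{i\in[m]}\frac{[\sR_i^\dia]^\vir}{-t-\psi_{\min,i}}.
\end{equation}
If all contact orders are negative and $\infty$ carries a transverse
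superpotential of order $\tr$, then also
\begin{equation}\label{eq:red}
F_*\left(\frac{\tr t\cdot[\sR^\uparrow]^\red}{-t-\psi_{\min}}\right)
=\prod_{i\in[m]}\frac{\tr t\cdot[\sR_i^\dia]^\red}{-t-\psi_{\min,i}}.
\end{equation}
\end{theorem}

From \cite{CJR} we take only the construction of the objects in this statement,
namely the moduli stacks $\sR_i$ and the two obstruction theories. This is
recalled in \S\ref{sec:setup}. No result of \cite[\S4]{CJR}, where the theorem
is proved, is used.

\subsection{The method}

\subsubsection{Sorting}

The morphism $F$ factors through the projective bundle
$\mathbb P(\bigoplus_i\cO(a_i))$, and \eqref{eq:can} is the formula for its
Segre classes. The real content of the theorem is \eqref{eq:red}.

Sort the $b_i$ as $b_{(1)}\ple\dots\ple b_{(m)}$. The disconnected reduced
theory differs from the product of the connected ones by the Euler class
$\tr^{m-1}b_{(1)}\cdots b_{(m-1)}$. If $b_{(k)}\neq a$, then at least $m-k+1$ of
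the $b_i$ differ from $a$, which is a condition of codimension $m-k+1$ on the
projective bundle. But $b_{(k)}\cdots b_{(m-1)}$ has only $m-k$ factors. So under
push-forward we may replace $b_{(1)},b_{(2)},\dots$ in turn by $a$, and we are
back to Segre classes.

\subsubsection{Relation to earlier work}

The only earlier proof known to us is that of \cite[\S4]{CJR}. It builds a tower
of $m-1$ partial alignments from the stack of aligned log structures. Each stage
carries two reduced obstruction theories, which are compared by a diagram of
distinguished triangles. The geometry of the base stacks is drawn from the
idealized log smoothness results of \cite{ACGS}, and the projective bundle is
reached through a non-saturated log blow-up. None of these is needed here.

Two ideas below are due to \cite{CJR}. One is the use of the projective bundle
and its Segre classes. The other is the inductive step of that proof, an excess
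line bundle and a vanishing in codimension two, which is essentially the case
$m=2$ of our \S\ref{sec:sorting} and Lemma~\ref{lem:excess}. Our contributions
are the closed form of the excess class for all $m$ with its direct
push-forward, and the splitting of the base stack in
Proposition~\ref{prop:translate}.

Treating log maps as piecewise linear functions up to translation is an idea of
Marcus--Wise \cite{MW}. Piecewise linear Chern roots are familiar from toric
geometry \cite{Pa}. For rubber maps, the analogue of the vanishing of
$F_*[\sR^\uparrow]^\vir$ for $m>1$ is \cite[Lemma~2.3]{BSSZ}.

\subsection{Plan of the paper}

Section~\ref{sec:setup} recalls definitions and the intersection theory that we
use. The base stacks are described in Section~\ref{sec:base}.
Section~\ref{sec:sorting} contains the main calculation, and
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

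\subsection{Notations}

The ground field is algebraically closed of characteristic zero, and Chow groups
have rational coefficients. Log structures are fine and saturated, except on
punctured curves. We write $e\ple e'$ if $e'-e$ lies in the characteristic
sheaf $\oM$.

A section $e$ of $\oM$ determines a line bundle $\cO(e)$ with a section $s_e$,
which vanishes exactly at the points where $e\neq0$. We have
$s_{e+e'}=s_es_{e'}$. In formulas for cycles, $e$ also stands for $c_1(\cO(e))$.
A morphism to the log stack $\cA=[\mathbb A^1/\mathbb G_m]$ is the same as a
section $e$ of $\oM$. It factors through the origin $\ainf\subset\cA$ iff
$s_e=0$.

\section{Punctured R-maps and their virtual cycles}\label{sec:setup}

\subsection{Punctured maps to $\ainf$}\label{ss:punctured}

Let $\pi\colon\cC\to S$ be a log twisted curve \cite{Ol}, possibly disconnected.
Its characteristic sheaf splits as
$\oM_\cC=\oN_\cC\oplus\bigoplus_j\NN\varepsilon_j$, with $\varepsilon_j$
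supported on the $j$th marking. The stalks of $\oN_\cC$ are $\oM_S$ at smooth
points and $\oM_S\oplus_\NN\NN^2$ at nodes.

A punctured map $\cC^\circ\to\cA$ with contact orders $c_j$ gives a section
\begin{equation}\label{eq:phi}
\phi=\phi'+\sum_jc_j\varepsilon_j\in\Gamma(\cC,\oM_\cC^{gp}),
\qquad \phi'\in\Gamma(\cC,\oN_\cC).
\end{equation}
The \emph{degeneracy} $e_Z$ of an irreducible component $Z$ of a geometric fiber
is the value of $\phi$ at its generic point.

Punctured maps are always pre-stable. This means that $\cM_{\cC^\circ}$ is the
preimage of $\oM_\cC+\NN\phi$ in $\cM_\cC^{gp}$. The structure morphism of a
puncturing is zero outside $\cM_\cC$ \cite[Definition~2.1]{ACGS}. Hence a
punctured map is determined by the pair $(\cC,\phi)$.

Let $\fM_i$ be the stack of punctured maps to $\ainf$ with the genus, orbifold
indices and contact orders of $\sR_i$, and put $\fM=\prod_i\fM_i$. Composition
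with $\infty\to\ainf$ defines a strict morphism $\sR_i\to\fM_i$ from a proper log
Deligne--Mumford stack.

\subsection{The canonical theory}

Let $T$ be the log tangent bundle of $\infty\to\BC$, and let $f$ be the universal
R-map. The canonical obstruction theory of $\sR_i\to\fM_i$ is $R\pi_*f^*T$.
Denote its vector bundle stack by $\fE_i$, and put $\fE=\bigoplus_i\fE_i$.

Let $\fX\to\fM$ be a pure-dimensional log stack, such as those defined below by
conditions on degeneracies, and let $\sX=\fX\times_\fM\prod_i\sR_i$. The relative
intrinsic normal cone $\fC_{\sX/\fX}$ embeds in the pull-back of $\fE$, and by
definition \cite{BF}
\[
[\sX]^\vir=0^!_\fE[\fC_{\sX/\fX}].
\]
The connected case is $m=1$.

\subsection{The reduced theory}\label{ss:reduced}

Suppose that all $c_j$ are negative, and that
$W\in H^0(\mathcal L_\omega\otimes\cO(\tr\infty))$ is a transverse superpotential.
Here $f^*\mathcal L_\omega=\omega^{\log}_\pi$ and $f^*\cO(\infty)=\cO(\phi)$.
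If $\delta$ is a local generator of $\cM_\infty$ and $W=w\delta^{-\tr}$, the log
derivative of $W$ is
\[
\nabla W=(dw-\tr w\,d\log\delta)\,\delta^{-\tr}
\colon T\to\mathcal L_\omega\otimes\cO(\tr\infty).
\]
The twisted superpotential of \cite[\S3.2]{CJR} is $W\cdot y^{\tr}$, where $y$ is
the fiber coordinate of the expanded target. Its log differential is
$y^{\tr}\nabla W$.

Suppose that the degeneracies over $\fX$ have a maximum $b$. Then $b-\phi$ is a
section of $\oM_\cC$ which is non-zero at the markings, and $y$ pulls back to
$s_{b-\phi}$. So the differential pulls back to
\begin{equation}\label{eq:dW}
s_{b-\phi}^{\tr}\cdot f^*\nabla W\colon f^*T\to\omega_\pi\otimes\pi^*\cO(\tr b).
\end{equation}
Applying $R^1\pi_*$ and adding the traces of the connected components gives the
\emph{cosection}
\[
\sigma\colon\fE|_\sX\to\cO(\tr b).
\]
The reduced obstruction theory \cite[\S3.3--3.4]{CJR} has vector bundle stack
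$\ker\sigma$. To say that it is a perfect obstruction theory is to say that
$\sigma$ is surjective and that $\fC_{\sX/\fX}\subset\ker\sigma$. By definition,
\[
[\sX]^\red=0^!_{\ker\sigma}[\fC_{\sX/\fX}].
\]
We write $\sigma_i\colon\fE_i\to\cO(\tr b_i)$ for the cosection over $\sR_i^\dia$.

\subsection{Intersection theory}\label{ss:tools}

We use Kresch's Chow groups of algebraic stacks of finite type \cite{Kr}. They
admit projective push-forward, flat pull-back and Chern classes, and they vanish
above the dimension. We also need three standard results.

\begin{enumerate}
\item[(I)] \emph{Virtual pull-back} \cite[\S\S3--4]{Ma}. Let
$\rho\colon\sB\to\fB$ be a morphism from a Deligne--Mumford stack, with
$\fC_{\sB/\fB}$ embedded in a vector bundle stack $\mathfrak V$. For $\fX\to\fB$
and $\sX=\fX\times_\fB\sB$, there is a map $\rho^!\colon A_*(\fX)\to A_*(\sX)$.
It sends $[\fX]$ to $0^!_{\mathfrak V}[\fC_{\sX/\fX}]$ if $\fX$ is
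pure-dimensional. It commutes with projective push-forward, flat pull-back and
Chern classes.

\item[(II)] \emph{Costello's formula} \cite[Theorem~1.1]{HW}. Let $\fX'\to\fX$ be
a proper, representable, birational morphism of pure-dimensional stacks. Let
$\sX$ be a Deligne--Mumford stack with a perfect obstruction theory over $\fX$,
and pull it back to $\sX'=\sX\times_\fX\fX'$. Then the virtual cycle of $\sX'$
pushes forward to that of $\sX$.

\item[(III)] \emph{Segre classes} \cite[\S\S3.1--3.2]{Fu}, \cite{Kr}. Let $p$ be
the bundle of lines in a direct sum $\bigoplus_{i=1}^mL_i$ of line bundles. Then
\[
p_*\big(c_1(\cO(1))^k\cap p^*\alpha\big)
=h_{k-m+1}\big(-c_1(L_1),\dots,-c_1(L_m)\big)\cap\alpha,
\]
where $h_j$ is the complete symmetric polynomial of degree $j$, and $h_j=0$ for
$j<0$.
\end{enumerate}

\section{Configurations of degeneracies}\label{sec:base}

\subsection{Order conditions}

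Let $S$ be a log algebraic stack locally of finite type. Let $D$ be either a
finite set of global sections of $\oM_S$, or the degeneracies of a family of maps
to $\cA$ over $S$. An \emph{order condition} on a morphism $S'\to S$ requires
that, at each geometric point of $S'$, the image of $D$ has a minimum, or has a
maximum, or is totally ordered.

\begin{lemma}\label{lem:order}
An order condition is represented by a proper, representable, log \'etale
morphism to $S$, which is an isomorphism where $\cM_S$ is trivial. It is
projective if $D$ consists of global sections. A pointwise minimum or maximum of
$D$ is a global section of $\oM$.
\end{lemma}

\begin{proof}
The condition defines a subfunctor, so it may be represented locally on $S$.
Locally $D$ is given by sections $e_1,\dots,e_n$. For degeneracies, pull back
$\phi$ along unmarked smooth sections of the curve that meet every component of
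every fiber.

In a sharp integral monoid, finitely many elements generate a principal ideal iff
one of them is their minimum. The three conditions therefore ask, respectively,
for the principality of the ideal $(e_1,\dots,e_n)$, of the ideal generated by
the sums $\sum_{w\neq v}e_w$, and of all the ideals $(e_v,e_w)$. They are
represented by the corresponding log blow-ups, which are projective and log
\'etale \cite[III.2.6]{Og}. The last claim holds because a relation $e_v\ple e_w$
at a point persists in a neighborhood.
\end{proof}

Let $\fM_i^\dia$ be the subcategory of $\fM_i$ where the degeneracies have a
minimum $a_i$ and a maximum $b_i$. Consider the subcategories of $\fM$
\begin{equation}\label{eq:tower}
\fM^\uparrow\xrightarrow{\ \nu\ }\fY\xrightarrow{\ q\ }\fP
\xrightarrow{\ p\ }\fB:=\prod_{i\in[m]}\fM_i^\dia,
\end{equation}
defined by the following successive conditions.
\begin{itemize}
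\item On $\fP$, the $a_i$ have a minimum $a$.
\item On $\fY$, the $b_i$ are moreover totally ordered, with maximum $b$.
\item On $\fM^\uparrow$, all degeneracies are totally ordered.
\end{itemize}
By Lemma~\ref{lem:order}, these are log algebraic stacks, $\nu$ is proper and
representable, and $q$ is projective.

\subsection{Subtracting the minimum}

Let $\fL_i$ be the stack of ordinary log maps to $\cA$, with the same genus and
orbifold indices as $\fM_i$ and with all contact orders zero. Its objects are the
log twisted curves with a section of $\oN_\cC$. It is a log algebraic stack, log
\'etale over the stack of twisted curves; see \cite[Proposition~1.6.1]{AW}, and
\cite[\S2]{CJRS} for the orbifold case. In particular it is log smooth.

Let $\fL^0\subset\prod_i\fL_i$ be the open substack where at least one degeneracy
is zero. Let $\fM^\curlyvee$ be the subcategory of $\fM$ where the degeneracies
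have a minimum $a$.

\begin{proposition}\label{prop:translate}
In the notation of \eqref{eq:phi}, the assignment
$(\cC,\phi)\mapsto\big(a,(\cC,\phi'-a)\big)$ is an isomorphism
\[
\fM^\curlyvee\cong\ainf\times\fL^0 .
\]
\end{proposition}

\begin{proof}
At a smooth point of a component $Z$ we have $\phi'=e_Z$. At a node,
$\phi'=e_Z+cx$, where $Z$ is one of the two branches, $c\geq0$, and $x$ is a
generator of $\NN^2$. Hence $\phi'-a$ is a section of $\oN_\cC$. Its degeneracies
are the $e_Z-a$, so it lies in $\fL^0$. Near a general point of a minimal
component we have $\phi=a$, so $\pi^*s_a=s_\phi=0$ there. As $\pi$ is flat,
$s_a=0$. Thus the assignment is well defined. It is fully faithful, since
$(\cC,\phi)$ determines the punctured map.

Conversely, let $s_a=0$ and $(\cC,\phi_0)\in\fL^0$. Put
$\phi=a+\phi_0+\sum_jc_j\varepsilon_j$, and let $\cM_{\cC^\circ}$ be the preimage
of $\oM_\cC+\NN\phi$. It is the union of $\cM_\cC$ and the ideal $J$ lying over
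$\oM_\cC+\NN_{>0}\phi$. The $\oN_\cC$-component of any section of $J$ is
$\succcurlyeq a$, and so its lifts map to zero in $\cO_\cC$. In particular the
structure morphism of $\cM_\cC$ vanishes on $J\cap\cM_\cC$. Extending it by zero
on $J$ defines a puncturing on which $s_\phi=0$. This is a pre-stable punctured
map to $\ainf$ with minimal degeneracy $a$, and it is sent to
$(a,(\cC,\phi_0))$.
\end{proof}

\begin{corollary}\label{cor:base}
\begin{enumerate}
\item The stacks in \eqref{eq:tower} and the $\fM_i^\dia$ are reduced and
pure-dimensional. The morphisms $\nu$ and $q$ are birational, and all
degeneracies are equal on a dense open substack of $\fY$.
\item The morphism $p$ is the bundle of lines in $\bigoplus_i\cO(a_i)$, and
$\cO(a)=\cO(-1)$.
\item The closed locus $Z_n\subset\fP$ where $b_i\neq a$ for at least $n$ indices
$i$ has codimension at least $n$.
\end{enumerate}
\end{corollary}

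\begin{proof}
(1) Subtracting $a$ from all degeneracies does not affect order conditions. So
each of $\fP$, $\fY$, $\fM^\uparrow$ is the product of $\ainf$ with a stack
obtained from $\fL^0$ by order conditions. By Lemma~\ref{lem:order}, this second
factor is log smooth. It is therefore reduced, and its locus of trivial log
structure is dense. In all three cases this locus is the pure-dimensional stack
of smooth curves with $\phi_0=0$. The case $m=1$ covers $\fM_i^\dia$, and hence
$\fB$.

(2) By definition, $p$ is the base change of the log blow-up of $\cA^m$ at the
origin along $(a_1,\dots,a_m)\colon\fB\to\cA^m$. By
Proposition~\ref{prop:translate} for $m=1$, the latter is the projection of a
product onto $\ainf^m$, followed by the strict inclusion of the origin. Neither
base change requires saturation. So $p$ is the ordinary pull-back of the
exceptional divisor. The normal bundle of the origin is $\bigoplus_i\cO(a_i)$,
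and $\cO(a)$ is the line bundle of the exceptional divisor. This gives (2).

(3) Let $\fL_i^\dia$ be the subcategory of $\fL_i$ where the degeneracies have a
minimum and a maximum. Proposition~\ref{prop:translate} identifies $\fP$ with an
open substack of $\ainf\times\prod_i\fL_i^\dia$, and $b_i-a$ with the maximal
degeneracy of the $i$th factor. Since $\fL_i^\dia$ is log smooth, this section is
non-zero only in codimension at least one. Conditions on different factors of a
product have additive codimensions.
\end{proof}

From now on, we replace $\fB$ by an open substack of finite type containing the
image of $\prod_i\sR_i^\dia$, and the other stacks in \eqref{eq:tower} by its
preimages.

\section{Sorting the maximal degeneracies}\label{sec:sorting}

\subsection{The excess bundle}

At every point of $\fY$, some $b_i$ is equal to $b$. Hence, for a positive integer
$\tr$, the morphism
\begin{equation}\label{eq:K}
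\sum_is_{b-b_i}^{\tr}\colon\bigoplus_{i\in[m]}\cO(\tr b_i)\to\cO(\tr b)
\end{equation}
is surjective. Its kernel $K$ is a vector bundle of rank $m-1$.

\begin{lemma}\label{lem:sort}
There are global sections $b_{(1)}\ple\dots\ple b_{(m)}=b$ of $\oM_\fY$ which at
every point are a permutation of $b_1,\dots,b_m$. They satisfy
\[
c_{m-1}(K)=\tr^{m-1}\,b_{(1)}\cdots b_{(m-1)}.
\]
\end{lemma}

\begin{proof}
Let $u$ and $v$ be sections of $\oM_\fY$ that are comparable at every point, with
minimum $u\wedge v$ and maximum $u\vee v$. The canonical sections, with one
change of sign, give a complex
\[
0\to\cO(u\wedge v)\to\cO(u)\oplus\cO(v)\to\cO(u\vee v)\to0 .
\]
Where $u\ple v$, its two maps are $(1,-s_{v-u})$ and $(s_{v-u},1)$, and
symmetrically where $v\ple u$. So it is exact.

Any list of length $m$ is sorted by a fixed sequence of steps, each of which
replaces two neighbors $(u,v)$ by $(u\wedge v,u\vee v)$, as in bubble sort.
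Applying these steps to $(b_1,\dots,b_m)$ produces the $b_{(k)}$. By the exact
sequence for $\tr u$ and $\tr v$, no step changes the total Chern class
$\prod_i(1+\tr b_i)$. Therefore
\[
c(K)\,(1+\tr b)=\prod_{k=1}^m(1+\tr b_{(k)}),
\]
and we cancel the factor with $k=m$.
\end{proof}

\subsection{The push-forward}

\begin{proposition}\label{prop:push}
$q_*\big(b_{(1)}\cdots b_{(m-1)}\cap[\fY]\big)=a^{m-1}\cap[\fP]$.
\end{proposition}

\begin{proof}
Let $N=\dim\fY=\dim\fP$. We have the telescoping sum
\[
b_{(1)}\cdots b_{(m-1)}-a^{m-1}
=\sum_{k=1}^{m-1}a^{k-1}\,(b_{(k)}-a)\,b_{(k+1)}\cdots b_{(m-1)} .
\]
The class $a$ is pulled back from $\fP$, and $q_*[\fY]=[\fP]$. So it suffices to
show, for $1\leq k\leq m-1$, that $q_*$ annihilates
\[
\gamma_k=(b_{(k)}-a)\,b_{(k+1)}\cdots b_{(m-1)}\cap[\fY]\in A_{N-m+k}(\fY).
\]

By Corollary~\ref{cor:base}~(1), the section $s_{b_{(k)}-a}$ cuts out a Cartier
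divisor $D_k\subset\fY$, and $\gamma_k$ is pushed forward from $D_k$. At a point
of $D_k$ we have $b_{(k)}\neq a$. Since $a\ple b_{(k)}\ple\dots\ple b_{(m)}$, at
least $m-k+1$ of the $b_i$ differ from $a$ there, and hence also at the image
point in $\fP$. Thus $q(D_k)\subset Z_{m-k+1}$, and $q_*\gamma_k$ comes from
$A_{N-m+k}(Z_{m-k+1})$. This group is zero, because
$\dim Z_{m-k+1}\leq N-m+k-1$ by Corollary~\ref{cor:base}~(3).
\end{proof}

\section{Reduction to the connected theory}\label{sec:proof}

\subsection{The product theories}

Pull back \eqref{eq:tower} along the strict morphism
$\rho\colon\sB:=\prod_i\sR_i^\dia\to\fB$. This factors $F$ as
\[
\sR^\uparrow\xrightarrow{\ \nu\ }\sY\xrightarrow{\ q\ }\sP\xrightarrow{\ p\ }\sB .
\]
The cone $\fC_{\sB/\fB}$ is the product of the cones $\fC_{\sR_i^\dia/\fM_i^\dia}$.
It embeds in $\fE$, and in the reduced case in
$\fE^\times:=\bigoplus_i\ker\sigma_i$. By (I), these embeddings define virtual
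pull-backs $\rho^!$ and $\rho^!_\times$. As $p$ is flat, we have
\begin{equation}\label{eq:product}
\rho^![\fP]=p^*\prod_i[\sR_i^\dia]^\vir
\qquad\text{and}\qquad
\rho_\times^![\fP]=p^*\prod_i[\sR_i^\dia]^\red .
\end{equation}

By definition $[\sY]^\vir=\rho^![\fY]$. The reduced cycle is given by an excess
formula.

\begin{lemma}\label{lem:excess}
$[\sY]^\red=c_{m-1}(K)\cap\rho^!_\times[\fY]$.
\end{lemma}

\begin{proof}
On the $i$th connected component of the curve we have
$s_{b-\phi}=s_{b-b_i}\,s_{b_i-\phi}$, and the first factor is pulled back from the
base. So \eqref{eq:dW} shows that $\sigma=\sum_is_{b-b_i}^{\tr}\,\sigma_i$. In
other words, $\sigma$ is the composition of \eqref{eq:K} with the smooth
surjection
\[
\Sigma=\bigoplus_i\sigma_i\colon\fE\to\bigoplus_i\cO(\tr b_i).
\]
Hence $\ker\sigma=\Sigma^{-1}(K)$, and $\fE^\times\subset\ker\sigma$ is the
preimage of the zero section $0_K$ of $K$.

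Put $\gamma=\rho_\times^![\fY]$. In $\fE^\times$, the class $[\fC_{\sY/\fY}]$ is
the flat pull-back of $\gamma$. In $\ker\sigma$, it is therefore the flat
pull-back of $0_{K,*}\gamma$ along $\ker\sigma\to K$. Finally, $0_{K,*}\gamma$ is
the flat pull-back of $c_{m-1}(K)\cap\gamma$ to $K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Both obstruction theories of $\sR^\uparrow$ are pulled back from $\sY$. By
Corollary~\ref{cor:base}~(1) and (II), $\nu_*$ sends $[\sR^\uparrow]^\vir$ to
$[\sY]^\vir$ and $[\sR^\uparrow]^\red$ to $[\sY]^\red$.

Next we push forward along $q$, using (I) and \eqref{eq:product}. In the canonical
theory,
\[
q_*[\sY]^\vir=\rho^!q_*[\fY]=p^*\prod_i[\sR_i^\dia]^\vir .
\]
In the reduced theory, Lemmas~\ref{lem:excess} and \ref{lem:sort} and
Proposition~\ref{prop:push} give
\[
q_*[\sY]^\red
=\tr^{m-1}\rho_\times^!\,q_*\big(b_{(1)}\cdots b_{(m-1)}\cap[\fY]\big)
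=(-\tr\psi_{\min})^{m-1}\cap p^*\prod_i[\sR_i^\dia]^\red .
\]

By Corollary~\ref{cor:base}~(2), $\psi_{\min}$ is the class $c_1(\cO(1))$ of the
projective bundle $p$. Write $h_j=h_j(\psi_{\min,1},\dots,\psi_{\min,m})$. The
projection formula and (III) yield, for all $k\geq0$,
\begin{align*}
F_*\big(\psi_{\min}^k\cap[\sR^\uparrow]^\vir\big)
&=h_{k-m+1}\cap\prod_i[\sR_i^\dia]^\vir,\\
F_*\big(\psi_{\min}^k\cap[\sR^\uparrow]^\red\big)
&=(-\tr)^{m-1}h_k\cap\prod_i[\sR_i^\dia]^\red .
\end{align*}
Multiply by $(-t)^{-k-1}$ and sum over $k$, using
\[
\sum_{j\geq0}h_j\,(-t)^{-j-m}=\prod_i\frac1{-t-\psi_{\min,i}} .
\]
The first identity becomes \eqref{eq:can}. The second acquires the factor
$(-\tr)^{m-1}(-t)^{m-1}=(\tr t)^{m-1}$, and becomes \eqref{eq:red} after
multiplication by $\tr t$. This completes the proof. \qed

\begin{remark}
In \cite[\S4.5]{CJR}, the product formula is also stated for the stack on which
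only the maximal degeneracies $b_i$ are aligned. That stack is $\sY$, so this
version is proved above as well.
\end{remark}

\end{document}
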